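\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[centering,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{s}}

\title[Voiculescu's Theorem Modulo Operator Ideals]{Voiculescu's Theorem Modulo Operator Ideals in Properly Infinite von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

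\begin{document}

\begin{abstract}
We determine when one representation in a countably decomposable properly infinite von Neumann algebra absorbs another modulo a prescribed complete operator ideal.
The answer is an operator version of Weyl's criterion for the essential spectrum, with no assumption on nuclearity or on the quasicentral modulus.
In the semifinite case, approximate equivalence modulo an ideal splits into weak* equivalence and a condition on the absolutely continuous parts.
As an application, we find the optimal size of the error in the Voiculescu theorem of Hadwin, Ma and Shen.
For type $\mathrm{III}$ factors, we place the error in any given weak*-dense hereditary subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By D.\,Voiculescu's noncommutative Weyl-von Neumann theorem \cite{Voi76}, a separable unital $C^*$-algebra of Hilbert space operators undergoes only a small compact perturbation when one adds to it a representation annihilating its compact operators.
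W.\,Arveson \cite{Arv} traced this to the existence of quasicentral approximate units, and D.\,Hadwin \cite{Had} turned it into a classification of representations by rank.
For representations in von Neumann algebras, a weak* version of that classification is due to A.\,Ciuperca, T.\,Giordano, P.\,Ng and Z.\,Niu \cite{CGNN}.
A norm version for nuclear algebras with the UCT in type $\mathrm{II}_1$ factors is due to S.\,Hua and S.\,White \cite{HW}.

Our starting point is the following theorem of D.\,Hadwin, M.\,Ma and J.\,Shen \cite[Theorem 4.3]{HMS}.
Let $\M$ be a properly infinite factor with separable predual, $\K_\M$ the closed ideal generated by its finite projections, and $\fA$ a separable unital $C^*$-subalgebra.
Let $\varphi$ be a unital *-homomorphism of $\fA$ into a unital type $\mathrm{I}_\infty$ subfactor, vanishing on $\fA\cap\K_\M$.
Then there are unitary $1\times2$ matrices $U_k$ over $\M$ for which the errors
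\begin{equation*}
  U_k^*AU_k-A\oplus\varphi(A),\qquad A\in\fA,
\end{equation*}
tend to zero in norm, and have entries in $\K_\M$ if $\M$ is semifinite.
In \cite[Theorem 4.2]{HMS}, $\varphi$ may more generally lie in a class $\widehat{\mathfrak{SF}}$ of limits of sums of factorable maps.
Two questions remain: which $\varphi$ are absorbed, and how small can the errors be made?
We answer them together.

In $\B(\mathcal H)$, Voiculescu \cite{Voi79} proved absorption modulo a norm ideal when the quasicentral modulus of $\varphi$ vanishes.
He introduced singular and absolutely continuous parts relative to an ideal \cite{Voi81}, and he showed that the Macaev ideal is the largest norm ideal for which the modulus can be nonzero \cite{Voi90}; see \cite{Voi18} for a survey.
Q.\,Li, J.\,Shen and R.\,Shi \cite{LSS} extended the absorption theorem to nuclear $C^*$-algebras in semifinite factors, and A.\,Ber, F.\,Sukochev, D.\,Zanin and H.\,Zhao \cite{BSZZ} treated commuting tuples in semifinite algebras.
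These absorption theorems assume that the modulus of the absorbed representation vanishes.

From now on, $\M$ is a countably decomposable properly infinite von Neumann algebra.
As is usual for norm ideals, we represent a countably generated unital *-algebra $\A$, such as a dense subalgebra of $\fA$.
Errors are measured by a \emph{gauge} $\Phi$ (Definition \ref{def gauge}).
The operator norm, the norm of any norm ideal, and pointwise bounds on singular values all give gauges.
We say that $\pi$ \emph{absorbs $\varphi$ modulo $\Phi$} if there is a norm-continuous path $\{U_t\}_{t\geqslant1}$ of unitaries such that, for every $a\in\A$,
\begin{equation*}
  \Phi\big(U_t^*\pi(a)U_t-\pi(a)\oplus\varphi(a)\big)
\end{equation*}
is finite for all $t$ and tends to zero.
Our main result is a necessary and sufficient condition.

\vspace{0.2cm}
T{\scriptsize HEOREM} \ref{thm Weyl}.
{\em Let $\Phi$ be a gauge, and $\pi,\varphi$ representations of $\A$ in $\M$.
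Then $\pi$ absorbs $\varphi$ modulo $\Phi$ if and only if, for every nonzero vector $\zeta$ in the range of $\varphi(1)$, there are contractions $X_k\in\pi(1)\M\varphi(1)$ such that $\Phi(\pi(a)X_k-X_k\varphi(a))$ is finite and tends to zero for every $a\in\A$, $X_k^*\to0$ strongly, and $X_k\zeta\not\to0$.}
\vspace{0.2cm}

When $\varphi$ is a character of an algebra of Hilbert space operators, the condition asks for a singular sequence in the sense of Weyl.
The theorem covers representations with nonzero quasicentral modulus, and in that respect it goes beyond the results above already in $\B(\mathcal H)$.

Write $\rho\prec_w\pi$ if $\rho$ is a pointwise weak* limit of maps $X^*\pi(\cdot)X$ with $\|X\|\leqslant1$.
Write $\pi\approx_\Phi\rho$ if $\pi$ and $\rho$ are equivalent along a path of unitaries, with errors as above.
The next theorem isolates what an ideal adds to the weak* theory.
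All norm ideals are regular in the sense required there.

\vspace{0.2cm}
T{\scriptsize HEOREM} \ref{thm classification}.
{\em Let $\M$ be semifinite and $\Phi$ a regular gauge.
\begin{enumerate}
\item[(1)] $\pi$ absorbs $\varphi$ modulo $\Phi$ if and only if $\varphi^{(\infty)}\prec_w\pi$ and $\pi_\ac$ absorbs $\varphi_\ac$ modulo $\Phi$.
\item[(2)] $\pi\approx_\Phi\rho$ if and only if $\pi\prec_w\rho$, $\rho\prec_w\pi$, and $\pi_\ac\approx_\Phi\rho_\ac$.
\end{enumerate}}
\vspace{0.2cm}

The condition on the absolutely continuous parts does not reduce to unitary containment (Example \ref{ex ac}), and we do not claim a multiplicity invariant for these parts.
For large ideals they vanish, which leads to the optimal error.
Below, $\mu_s$ denotes generalized singular values, and the Macaev ideal consists of the operators $T$ with $\int_1^\infty\mu_s(T)\,ds/s<\infty$.

\vspace{0.2cm}
T{\scriptsize HEOREM} \ref{thm optimal}.
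{\em Let $\M$ be a semifinite factor.
If $\omega\colon(0,\infty)\to(0,1]$ is nonincreasing and $\int_1^\infty\omega(s)\,ds/s=\infty$, then $\varphi^{(\infty)}\prec_w\pi$ implies absorption with errors satisfying $\mu_s\leqslant\varepsilon\omega(s)$ for all $s>0$, where $\varepsilon\to0$ along the path.
On the other hand, there is a pair as in \cite[Theorem 4.3]{HMS}, with two generators, for which no unitary puts the errors in the Macaev ideal.}
\vspace{0.2cm}

The hypothesis $\varphi^{(\infty)}\prec_w\pi$ is necessary.
It holds in all the cases treated in \cite[Theorems 4.2 and 4.3]{HMS}, and for every $\varphi$ vanishing on $\fA\cap\K_\M$ when the factor is injective (Proposition \ref{prop sources}).
A type $\mathrm{III}$ factor has no proper ideal to hold the errors, but the following substitute is available.

\vspace{0.2cm}
T{\scriptsize HEOREM} \ref{thm hereditary}.
{\em Let $\pi,\varphi$ be unital representations of a separable unital $C^*$-algebra in $\M$ with $\varphi^{(\infty)}\prec_w\pi$.
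Then $\pi$ absorbs $\varphi$ along a sequence of unitaries whose errors have entries in any prescribed weak*-dense hereditary $C^*$-subalgebra of $\M$.}
\vspace{0.2cm}

A representation with nonzero modulus cannot be cut into finite pieces, so Arveson's gluing construction does not give the main theorem.
We use instead a transitivity lemma whose constants do not depend on the representations, followed by an infinite product of unitaries.
This scheme is modeled on Elliott's intertwining argument, in the form used by A.\,Kishimoto, N.\,Ozawa and S.\,Sakai \cite{KOS} for pure states.
The passage from weak* to norm estimates combines K.\,Sait\^o's noncommutative Egorov theorem \cite{Sai} with quasicentral approximate units, in the spirit of E.\,Kirchberg and M.\,R\o rdam \cite{KR}.
Paths of unitaries appear in Voiculescu's theorem in the work of M.\,Dadarlat and S.\,Eilers \cite{DE}.

Section \ref{sec prelim} sets up gauges and the comparison of representations.
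Section \ref{sec main} contains the approximation theorems, from which the absorption criterion and the classification are deduced in Section \ref{sec Voi}.
The optimal error is computed in Section \ref{sec applications}, and hereditary subalgebras are the subject of Section \ref{sec hereditary}.

\section{Preliminaries}\label{sec prelim}

Fix a faithful normal state $f$ on $\M$, and let $\M$ act on its GNS space, so that $f(T)=\langle T\xi,\xi\rangle$ for a cyclic and separating unit vector $\xi$.
A bounded sequence $\{T_k\}$ in $\M$ converges strongly if and only if $\{T_k\xi\}$ converges.
We write $R(T)$ for the range projection of $T$.

When $\M$ is semifinite, we fix a normal faithful semifinite trace $\tau$, equal to the usual trace if $\M$ is a type $\mathrm I$ factor.
An operator $T$ has \emph{finite rank} if $\tau(R(T))<\infty$.
Its generalized singular values are
\begin{equation*}
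  \mu_s(T)=\inf\{\|T(I-P)\|\colon P\text{ a projection},\ \tau(P)\leqslant s\}.
\end{equation*}
We use the inequalities $\mu_{s+s'}(S+T)\leqslant\mu_s(S)+\mu_{s'}(T)$ and $\tau(|ST|)\leqslant\int_0^\infty\mu_s(S)\mu_s(T)\,ds$ from \cite[Lemma 2.5, Theorem 4.2]{FK}.

\subsection{Gauges}

\begin{definition}\label{def gauge}
A \emph{gauge} is a function $\Phi\colon\M\to[0,\infty]$ with $\Phi(0)=0$ such that
\begin{enumerate}
\item[(1)] $\|T\|\leqslant\Phi(T)$, and $\Phi(ATB)\leqslant\Phi(T)$ for all contractions $A,B\in\M$;
\item[(2)] $\Phi(\sum_kT_k)\leqslant\sum_k\Phi(T_k)$ for every norm-convergent series.
\end{enumerate}
If $\M$ is semifinite, we call $\Phi$ \emph{regular} if, for every finite rank $E$, we have $\Phi(E)<\infty$, and $\Phi(T_kE)\to0$ whenever $\|T_k\|\to0$.
\end{definition}

The polar decomposition gives $\Phi(T^*)=\Phi(T)$.
We also have $\Phi(\lambda T)\leqslant m\Phi(T)$ if $m$ is a positive integer and $|\lambda|\leqslant m$.
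Thus $\{T\colon\Phi(T)<\infty\}$ is a two-sided ideal.

\begin{example}\label{ex gauge}
The operator norm is a gauge on every $\M$.
The following are regular gauges on a semifinite $\M$.
\begin{enumerate}
\item[(1)] Take a \emph{norm ideal}, that is, an ideal containing the finite rank operators and complete in a unitarily invariant norm $\Phi\geqslant\|\cdot\|$, and put $\Phi=\infty$ outside it.
Examples are $\K_\M$ and $L^p(\M,\tau)\cap\M$ for $p\geqslant1$.
\item[(2)] For a nonincreasing function $\omega\colon(0,\infty)\to(0,1]$, put
\begin{equation*}
  \Phi_\omega(T)=\inf\{r>0\colon\mu_s(T)\leqslant r\omega(s/r)\text{ for all }s>0\}.
\end{equation*}
If $r$ and $r'$ are admissible for $S$ and $T$, then splitting $s$ in the ratio $r:r'$ shows that $r+r'$ is admissible for $S+T$.
Countable subadditivity follows because $r\omega(s/r)$ increases with $r$ and $\mu_s$ is norm-continuous.
Regularity holds because $\Phi_\omega(T)\leqslant r$ when $\tau(R(T))\leqslant c$ and $\|T\|\leqslant r\omega(c/r)$.
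Note that $\Phi_\omega(T)<\varepsilon\leqslant1$ implies $\mu_s(T)\leqslant\varepsilon\omega(s)$ for all $s>0$.
\end{enumerate}
\end{example}

\subsection{Comparison of Representations}

Fix selfadjoint elements $a_1=1,a_2,\ldots$ that span $\A$ linearly.
A \emph{representation} is a *-homomorphism $\pi\colon\A\to\M$, where $I_\pi=\pi(1)$ may be any projection.
If $P\leqslant I_\pi$ is a projection commuting with $\pi(\A)$, then $\pi P$ denotes the corresponding subrepresentation.
Direct sums are realized as $\sum_jS_j\pi_j(\cdot)S_j^*$, where the $S_j\in\M$ are isometries with $\sum_jS_jS_j^*=I$.
The sum of $n\leqslant\infty$ copies of $\pi$ is denoted by $\pi^{(n)}$.

An \emph{operator from $\rho$ to $\pi$} is an element $X\in I_\pi\M I_\rho$.
It is an isometry if $X^*X=I_\rho$, and a unitary if also $XX^*=I_\pi$.
For such $X$, put
\begin{equation*}
  \delta_a(X)=\pi(a)X-X\rho(a),\qquad d(X)=f(I_\rho-X^*X).
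\end{equation*}
Given a gauge $\Phi$, put
\begin{equation*}
  L(X)=\sum_{i\geqslant1}\min\{2^{-i},\Phi(\delta_{a_i}(X))\}
\end{equation*}
if every $\Phi(\delta_{a_i}(X))$ is finite, and $L(X)=\infty$ otherwise.
If each $L(X_k)$ is finite, then $L(X_k)\to0$ means that $\Phi(\delta_a(X_k))\to0$ for every $a\in\A$.
Exact intertwiners have $L=0$.
Moreover,
\begin{equation}\label{equ L}
  L(X^*)=L(X),\qquad L(X+Y)\leqslant L(X)+L(Y),\qquad L(XY)\leqslant L(X)+L(Y),
\end{equation}
where the last inequality is for composable contractions and comes from the Leibniz rule.
Also $L(\lambda X)\leqslant mL(X)$ if $|\lambda|\leqslant m$ with $m$ a positive integer.

\begin{definition}
Let $\rho$ and $\pi$ be representations.
\begin{enumerate}
\item[(1)] $\rho\prec_w\pi$ if there is a net of contractions $X_\lambda$ from $\rho$ to $\pi$ with $X_\lambda^*\pi(a)X_\lambda\to\rho(a)$ weak* for every $a\in\A$.
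\item[(2)] $\rho\prec_\Phi\pi$ if there are contractions $X_k$ from $\rho$ to $\pi$ with $L(X_k)\to0$ and $d(X_k)\to0$.
\item[(3)] $\pi\approx_\Phi\rho$ if there is a norm-continuous path $\{U_t\}_{t\geqslant1}$ of unitaries from $\rho$ to $\pi$ with $L(U_t)<\infty$ and $L(U_t)\to0$.
\item[(4)] A \emph{Weyl sequence} from $\rho$ to $\pi$ is a sequence of contractions $X_k$ from $\rho$ to $\pi$ with $L(X_k)\to0$ and $X_k^*\to0$ strongly.
\end{enumerate}
\end{definition}

Thus $\pi$ absorbs $\varphi$ modulo $\Phi$ precisely when $\pi\approx_\Phi\pi\oplus\varphi$.
For contractions, $d(X_k)\to0$ means that $X_k^*X_k\to I_\rho$ strongly.
By \eqref{equ L}, $\approx_\Phi$ is an equivalence relation.
The relation $\prec_\Phi$ is transitive: given sequences $\{X_k\}$ and $\{Y_k\}$ as in (2), use $Y_{m(k)}X_k$ with $m(k)$ large.
Both relations respect finite direct sums.

\subsection{Quasicentral Approximate Units}

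We need the following form of the noncommutative Egorov theorem.

\begin{lemma}\label{lem Egorov}
Let $\B$ be a separable $C^*$-subalgebra of $\M$ containing $I$.
For each $m\geqslant1$, let $\{T_{m,k}\}_k$ be a bounded sequence in $\M$ converging strongly to zero.

Then there are $k_1<k_2<\cdots$ and a separable $C^*$-subalgebra $\mathcal I$ of $\M$, acting nondegenerately and satisfying $\B\mathcal I\subseteq\mathcal I$, such that
\begin{equation*}
  \lim_{j\to\infty}\|T_{m,k_j}C\|=0\quad\text{for all }m\geqslant1\text{ and }C\in\mathcal I.
\end{equation*}
\end{lemma}

\begin{proof}
Enlarge the given family by the sequences $\{T_{m,k}B\}_k$, where $B$ runs through a countable dense subset of $\B$.
Choose $k_1<k_2<\cdots$ so that $\sum_{m\leqslant j}f(T_{m,k_j}^*T_{m,k_j})\leqslant4^{-j}$, and set
\begin{equation*}
  G_n=\sum_{j\leqslant n}2^j\sum_{m\leqslant j}T_{m,k_j}^*T_{m,k_j}.
\end{equation*}
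Then $f(G_n)\leqslant1$.
For $0<s\leqslant1$, let $D_s$ be the limit of the decreasing sequence $(I+sG_n)^{-1}$, and put $D=D_1$.
We have $f(I-D_s)\leqslant s$ and $D_s\leqslant s^{-1}D$.
The kernel projection $Q$ of $D$ therefore satisfies $Q\leqslant I-D_s$ for every $s$, so $Q=0$.
From $D^2\leqslant(I+G_n)^{-1}$ we get $\|T_{m,k_j}D\|^2\leqslant2^{-j}$ for $m\leqslant j$.

Let $\mathcal I$ be the closed ideal generated by $D$ in $C^*(\B,D)$.
It is the closed span of the operators $BDC$ with $B\in\B$ and $C\in C^*(\B,D)$, so it has the required properties.
\end{proof}

By \cite[Theorem 1]{Arv}, $\mathcal I$ has an increasing approximate unit $\{F_n\}$ of positive contractions with $\|[B,F_n]\|\to0$ for all $B\in\B$.
It converges strongly to $I$.

\begin{lemma}\label{lem weak}
We have $\rho\prec_w\pi$ if and only if $\rho\prec_{\|\cdot\|}\pi$.
\end{lemma}

\begin{proof}
The identity $X^*\pi(a)X=X^*\delta_a(X)+X^*X\rho(a)$ gives the ``if'' part.
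Suppose that $\rho\prec_w\pi$.
Expanding the product shows that $\delta_a(X_\lambda)^*\delta_a(X_\lambda)\to0$ weak*.
Hence we can select a sequence $\{X_k\}$ with $d(X_k)\to0$ and $\delta_{a_m}(X_k)\to0$ strongly for every $m$.
Apply Lemma \ref{lem Egorov} to these sequences and to $\B=C^*(I,\rho(\A))$.
For $Y=X_{k_j}F_nI_\rho$, we have
\begin{equation*}
  \|\delta_a(Y)\|\leqslant\|\delta_a(X_{k_j})F_n\|+\|[\rho(a),F_n]\|.
\end{equation*}
Taking $n$ large and then $j$ large makes $d(Y)$ and any finite number of these norms as small as we wish.
\end{proof}

\section{Main Approximation Theorems}\label{sec main}

The first lemma moves one approximate embedding close to another.
What matters is that $\eta$ depends on $\varepsilon$ alone.

\begin{lemma}\label{lem transitivity}
For every $\varepsilon>0$ there is $\eta>0$ with the following property.
Let $X,Y$ be contractions from $\rho$ to $\pi$ such that $L(X)$, $L(Y)$, $d(X)$ and $d(Y)$ are less than $\eta$.

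Then there is a norm-continuous path $\{W_s\}_{0\leqslant s\leqslant1}$ of unitaries from $\pi$ to $\pi$ such that
\begin{equation*}
  W_0=I_\pi,\qquad L(W_s)<\varepsilon\ \text{ for all }s,\qquad\|W_1Y\xi-X\xi\|<\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the weak*-compact set of positive functionals of norm at most one on the universal unital $C^*$-algebra generated by a contraction $z$.
Put $c(t)=(1+it)(1-it)^{-1}$.
We claim that, for every $g\in\mathcal Q$ with $g(1-z^*z)=0$, there is a selfadjoint polynomial $h$ in $z,z^*$ such that
\begin{equation}\label{equ Cayley}
  g\big(|c(h)-z|^2\big)<\varepsilon^2/4.
\end{equation}

Work in the GNS representation of $g$, with cyclic vector $\zeta$, and let $\mathcal N$ be the von Neumann algebra generated by $z$.
The partial isometry $V$ in the polar decomposition of $z$ satisfies $V\zeta=z\zeta$ and $V^*V\zeta=\zeta$.
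Every isometry $S\in\mathcal N$ is a strong limit of unitaries of $\mathcal N$ (compare \cite{DM}).
Indeed, with $D_j=S^j(I-SS^*)S^{*j}$, one can take
\begin{equation*}
  U_n=S\Big(I-\sum_{j\geqslant n}D_j\Big)+S^{*n}D_n+\sum_{j>n}D_j.
\end{equation*}
By the comparison theorem, $\mathcal N$ is the sum of two central summands, on which $V$, respectively $V^*$, extends to an isometry $S$.
On the first summand $U_n\zeta\to V\zeta$.
On the second $U_nV\zeta\to\zeta$, and so $U_n^*\zeta\to V\zeta$.
Hence some unitary $U\in\mathcal N$ satisfies $\|U\zeta-z\zeta\|<\varepsilon/2$.
By Borel functional calculus, we may take $U=c(H)$ with $H=H^*\in\mathcal N$.
The Kaplansky density theorem allows us to replace $H$ by a selfadjoint polynomial, which proves the claim.

Condition \eqref{equ Cayley} is weak*-open in $g$.
By compactness, there are polynomials $h_1,\ldots,h_m$ and $\kappa>0$ such that every $g\in\mathcal Q$ with $g(1-z^*z)<\kappa$ satisfies \eqref{equ Cayley} for one of them.
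By \eqref{equ L}, there is a constant $C$, depending only on these polynomials, such that $L(h_j(Z,Z^*))\leqslant CL(Z)$ for every contraction $Z$ from $\pi$ to $\pi$.

Now take $Z=XY^*$ and $\zeta=Y\xi$.
Since $\|(I_\rho-Y^*Y)\xi\|^2\leqslant d(Y)$, we have $\|Z\zeta-X\xi\|<\sqrt\eta$.
Also $\|\zeta\|^2\leqslant\|X\xi\|^2+d(X)$, so
\begin{equation*}
  \|\zeta\|^2-\|Z\zeta\|^2<\eta+2\sqrt\eta.
\end{equation*}
If $\eta+2\sqrt\eta<\kappa$, then some $H=h_j(Z,Z^*)$ satisfies $\|c(H)\zeta-Z\zeta\|<\varepsilon/2$.
Put $W_s=c(sH)=2R_s-I_\pi$, where $R_s=(I_\pi-isH)^{-1}$ is a contraction.
Then $\delta_a(W_s)=2isR_s\delta_a(H)R_s$, whence $L(W_s)\leqslant2L(H)\leqslant4C\eta$.
It remains to require that $4C\eta<\varepsilon$ and $\sqrt\eta<\varepsilon/2$.
\end{proof}

\begin{theorem}\label{thm summand}
For every gauge $\Phi$, we have $\rho\prec_\Phi\pi$ if and only if $\pi\approx_\Phi\rho\oplus\alpha$ for some representation $\alpha$.
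\end{theorem}

\begin{proof}
The ``if'' part is immediate.
Suppose that $\rho\prec_\Phi\pi$.
Choose $\eta_k\downarrow0$ such that $\eta_k$ works for $\varepsilon=2^{-k}$ in Lemma \ref{lem transitivity}, and contractions $X_k$ from $\rho$ to $\pi$ with $L(X_k),d(X_k)<\eta_k$.
We obtain paths $\{W_{k,s}\}_{0\leqslant s\leqslant1}$ starting at $I_\pi$ with
\begin{equation*}
  L(W_{k,s})<2^{-k},\qquad\|W_{k,1}X_{k+1}\xi-X_k\xi\|<2^{-k}.
\end{equation*}
Define $U_1=I_\pi$ and $U_{k+s}=U_kW_{k,s}$, and put $\pi_t=U_t\pi(\cdot)U_t^*$.
Then
\begin{equation*}
  \Phi\big(\pi_{k+s}(a_i)-\pi_k(a_i)\big)=\Phi\big(\delta_{a_i}(W_{k,s})\big).
\end{equation*}
This number is always finite, and it is less than $2^{-k}$ when $k\geqslant i$.
Therefore $\pi_t$ converges pointwise in norm to a representation $\pi'$.
By countable subadditivity, $\Phi(\pi'(a)-\pi_t(a))$ is finite and tends to zero for every $a\in\A$.
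Thus $\pi\approx_\Phi\pi'$.

The contractions $V_k=U_kX_k$ satisfy $\|V_{k+1}\xi-V_k\xi\|<2^{-k}$, so they converge strongly to a contraction $V$.
Since $d(V)=\lim_kd(X_k)=0$, we have $V^*V=I_\rho$.
Passing to the limit in
\begin{equation*}
  \pi_k(a)V_k-V_k\rho(a)=U_k\delta_a(X_k)
\end{equation*}
gives $\pi'(a)V=V\rho(a)$.
Hence $VV^*$ commutes with $\pi'(\A)$, and $\pi'$ is unitarily equivalent to $\rho\oplus\alpha$ with $\alpha=\pi'(I_\pi-VV^*)$.
\end{proof}

The next lemma will turn approximate intertwiners that are merely nonvanishing into approximate isometries.

\begin{lemma}\label{lem saturation}
Let $\ell$ be a $[0,\infty]$-valued function on the positive contractions of $\M$ with $\ell(0)=0$.
Call a sequence $\{E_k\}$ \emph{null} if $\ell(E_k)\to0$, and let $\mathcal C$ be the set of weak* cluster points of null sequences.
Assume that, for every null sequence $\{E_k\}$ and every $T\in\mathcal C$, there is a null sequence $\{F_k\}$ with
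\begin{equation}\label{equ gain}
  \liminf_{k\to\infty}\big(f(F_k)-f(E_k)-f((I-E_k)T(I-E_k))\big)\geqslant0.
\end{equation}
Then $\mathcal C$ has a largest element, which is a projection and is the strong limit of a null sequence.
\end{lemma}

\begin{proof}
Put $\beta=\lim_{\varepsilon\downarrow0}\sup\{f(E)\colon\ell(E)<\varepsilon\}$, and choose a null sequence with $f(E_k)\to\beta$.
Every null sequence satisfies $\limsup_kf(F_k)\leqslant\beta$, so \eqref{equ gain} gives $T^{1/2}(I-E_k)\xi\to0$ for all $T\in\mathcal C$.
If $P$ is a cluster point of $\{E_k\}$, it follows that $T(I-P)=0$ for all $T\in\mathcal C$.
The choice $T=P$ shows that $P$ is a projection, and then $T=PTP\leqslant P$ for all $T\in\mathcal C$.
In particular, $P$ is the only cluster point of $\{E_k\}$.
Convergence is strong because $(E_k-P)^2\leqslant E_k-E_kP-PE_k+P\to0$ weak*.
\end{proof}

\begin{proposition}\label{prop Weyl-projection}
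For representations $\pi$ and $\varphi$, there is a projection $P\leqslant I_\varphi$ commuting with $\varphi(\A)$ such that
\begin{enumerate}
\item[(1)] $X_k(I_\varphi-P)\to0$ strongly for every Weyl sequence from $\varphi$ to $\pi$;
\item[(2)] $X_k^*X_k\to P$ strongly for some Weyl sequence from $\varphi$ to $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell(E)$ be the infimum of $L(X)+\|X^*\xi\|$ over all operators $X$ from $\varphi$ to $\pi$ with $X^*X=E$.
Apart from finitely many terms, the null sequences are the sequences $\{X_k^*X_k\}$ with $\{X_k\}$ a Weyl sequence.
Their cluster points commute with $\varphi(\A)$.
So it suffices to check the hypothesis of Lemma \ref{lem saturation}.

Let $\{X_k\}$ and $\{Y_l\}$ be Weyl sequences, $E_k=X_k^*X_k$, and $T$ a cluster point of $\{Y_l^*Y_l\}$.
Put
\begin{equation*}
  Z_{k,l}=\begin{pmatrix}I_\pi-Y_lY_l^*&Y_l\end{pmatrix}
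  \begin{pmatrix}X_k\\I_\varphi-E_k\end{pmatrix}.
\end{equation*}
Both factors are contractions, since $(1-t)^2+t\leqslant1$ on $[0,1]$.
Furthermore,
\begin{equation*}
  L(Z_{k,l})\leqslant3L(X_k)+3L(Y_l),\qquad\|Z_{k,l}^*\xi\|\leqslant\|X_k^*\xi\|+2\|Y_l^*\xi\|.
\end{equation*}
Since $Y_l^*\to0$ strongly, for fixed $k$ we have
\begin{equation*}
  \lim_{l\to\infty}\big(\|Z_{k,l}\xi\|^2-f(E_k)-f((I-E_k)Y_l^*Y_l(I-E_k))\big)=0.
\end{equation*}
Hence \eqref{equ gain} holds for $F_k=Z_{k,l(k)}^*Z_{k,l(k)}$ with a suitable choice of $l(k)\geqslant k$.
\end{proof}

\section{Generalized Voiculescu's Theorem}\label{sec Voi}

\subsection{A Weyl Criterion for Absorption}

\begin{theorem}\label{thm Weyl}
Let $\M$ be a countably decomposable properly infinite von Neumann algebra, $\Phi$ a gauge, and $\pi,\varphi$ representations in $\M$ of a countably generated unital *-algebra.

Then the following statements are equivalent.
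\begin{enumerate}
\item[(1)] $\pi$ absorbs $\varphi$ modulo $\Phi$.
\item[(2)] $\pi\oplus\varphi\prec_\Phi\pi$.
\item[(3)] $\varphi^{(\infty)}\prec_\Phi\pi$.
\item[(4)] There is a Weyl sequence of isometries from $\varphi$ to $\pi$.
\item[(5)] For every nonzero vector $\zeta$ in the range of $I_\varphi$, there is a Weyl sequence $\{X_k\}$ from $\varphi$ to $\pi$ with $X_k\zeta\not\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(5) are immediate.

(2)$\Rightarrow$(3).
By induction, $\pi\oplus\varphi^{(n)}\prec_\Phi\pi$, and hence $\varphi^{(n)}\prec_\Phi\pi$, for every $n$.
Let $Q_n$ be the projection onto the first $n$ summands of $\varphi^{(\infty)}$.
A contraction from $\varphi^{(\infty)}Q_n$ to $\pi$ is also a contraction from $\varphi^{(\infty)}$ to $\pi$.
Its value of $L$ is unchanged, and its value of $d$ increases by $f(I_{\varphi^{(\infty)}}-Q_n)$, which tends to zero.

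(3)$\Rightarrow$(1).
By Theorem \ref{thm summand}, $\pi\approx_\Phi\varphi^{(\infty)}\oplus\alpha$ for some $\alpha$.
Adding $\varphi$ does not change the unitary equivalence class of the right side.

(3)$\Rightarrow$(4).
Theorem \ref{thm summand} provides isometries $V_k$ from $\varphi^{(\infty)}$ to $\pi$ with $L(V_k)\to0$.
The inclusions $J_j$ of $\varphi$ as the $j$th summand of $\varphi^{(\infty)}$ satisfy $J_j^*\to0$ strongly.
Take $X_k=V_kJ_{j(k)}$, where $\|J_{j(k)}^*V_k^*\xi\|<1/k$.

(5)$\Rightarrow$(2).
The projection in Proposition \ref{prop Weyl-projection} must be $I_\varphi$, so there is a Weyl sequence with $X_k^*X_k\to I_\varphi$ strongly.
The rows $Z_k=\begin{pmatrix}I_\pi-X_kX_k^*&X_k\end{pmatrix}$ are contractions from $\pi\oplus\varphi$ to $\pi$ with $L(Z_k)\leqslant3L(X_k)$.
Since $X_k^*\to0$ strongly, $Z_k^*Z_k\to I_\pi\oplus I_\varphi$ weak*.
Thus $d(Z_k)\to0$.
\end{proof}

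For an arbitrary $\varphi$, the theorem shows that $\varphi P$, with $P$ as in Proposition \ref{prop Weyl-projection}, is the largest subrepresentation of $\varphi$ absorbed by $\pi$.
It also yields a Schr\"oder-Bernstein theorem for every gauge.

\begin{corollary}\label{cor SB}
We have $\pi\approx_\Phi\rho$ if and only if $\pi\prec_\Phi\rho$ and $\rho\prec_\Phi\pi$.
\end{corollary}

\begin{proof}
Assume both containments.
By Theorem \ref{thm summand}, $\rho\oplus\alpha\approx_\Phi\pi\prec_\Phi\rho$ for some $\alpha$.
By Theorem \ref{thm Weyl}, $\rho\oplus\alpha\approx_\Phi\rho$.
The converse is immediate.
\end{proof}

\subsection{Singular and Absolutely Continuous Parts}

In this subsection, $\M$ is semifinite and $\Phi$ is regular.
Given a representation $\rho$, put $\ell(E)=L(E)$ if $E$ is a finite rank positive contraction from $\rho$ to $\rho$, and $\ell(E)=\infty$ otherwise.
If $\{E_k\}$ and $\{E_l'\}$ are null and $T$ is a cluster point of $\{E_l'\}$, then
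\begin{equation*}
  F_k=E_k+(I_\rho-E_k)E'_{l(k)}(I_\rho-E_k)
\end{equation*}
is a null sequence satisfying \eqref{equ gain} for suitable $l(k)\geqslant k$.
Lemma \ref{lem saturation} therefore gives a largest cluster point $P^\rho_\sing$, a projection commuting with $\rho(\A)$.
We put $P^\rho_\ac=I_\rho-P^\rho_\sing$ and
\begin{equation*}
  \rho_\sing=\rho P^\rho_\sing,\qquad\rho_\ac=\rho P^\rho_\ac.
\end{equation*}
We call $\rho$ \emph{$\Phi$-singular} if $\rho_\ac=0$.
For norm ideals in $\B(\mathcal H)$, this is the decomposition of \cite{Voi81}, and singularity is the vanishing of the quasicentral modulus.

\begin{lemma}\label{lem ac}
If $X_k$ are contractions from $\rho$ to $\pi$ with $L(X_k)\to0$, then $P^\pi_\sing X_kP^\rho_\ac\to0$ strongly.
\end{lemma}

\begin{proof}
Put $\zeta_k=X_kP^\rho_\ac\xi$, and choose a null sequence $\{E_k\}$ for $\pi$ with $\|(E_k-P^\pi_\sing)\zeta_k\|\to0$.
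Then $\{X_k^*E_kX_k\}$ is null for $\rho$, so its cluster points lie below $P^\rho_\sing$.
Hence $\langle E_k\zeta_k,\zeta_k\rangle\to0$, and $P^\pi_\sing\zeta_k\to0$.
\end{proof}

Applied to an exact intertwiner $X$ and to $X^*$, the lemma gives $P^\pi_\sing X=XP^\rho_\sing$.
In particular, $(\pi\oplus\varphi)_\ac=\pi_\ac\oplus\varphi_\ac$.

\begin{proposition}\label{prop splitting}
We have $\rho\prec_\Phi\pi$ if and only if $\rho\prec_w\pi$ and $\rho_\ac\prec_\Phi\pi_\ac$.
\end{proposition}

\begin{proof}
Suppose that $\{X_k\}$ realizes $\rho\prec_\Phi\pi$.
Then $\rho\prec_w\pi$ by Lemma \ref{lem weak}, and $\{P^\pi_\ac X_kP^\rho_\ac\}$ realizes $\rho_\ac\prec_\Phi\pi_\ac$ by Lemma \ref{lem ac}.

For the converse, write $P=P^\rho_\ac$ and $Q=P^\rho_\sing$.
Let $\{Y_k\}$ realize $\rho_\ac\prec_\Phi\pi$, and let $\{Z_k\}$ realize $\rho\prec_{\|\cdot\|}\pi$, as Lemma \ref{lem weak} allows.
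Apply Lemma \ref{lem transitivity}, for the operator norm, to the contractions $Y_k$ and $Z_kP$ from $\rho_\ac$ to $\pi$.
It gives unitaries $W_k$ with $\|[\pi(a),W_k]\|\to0$ for all $a$ and $W_kZ_kP-Y_k\to0$ strongly.
Replacing $Z_k$ by $W_kZ_k$, we may assume that
\begin{equation}\label{equ aligned}
  Z_kP-Y_k\to0\quad\text{strongly}.
\end{equation}

Given $\varepsilon>0$, choose a finite rank positive contraction $E\leqslant Q$ with $L(E)<\varepsilon$ and $f(Q-E^2)<\varepsilon$.
Put $B_k=Z_kE$.
Since $\delta_a(B_k)=\delta_a(Z_k)E+Z_k\delta_a(E)$, regularity gives $\limsup_kL(B_k)\leqslant L(E)$.
Define
\begin{equation*}
  X_k=(I_\pi-B_kB_k^*)Y_k+B_k.
\end{equation*}
As $Y_k=Y_kP$ and $B_k=B_kQ$, we have $X_kX_k^*\leqslant(I_\pi-B_kB_k^*)^2+B_kB_k^*\leqslant I_\pi$.
So $X_k$ is a contraction from $\rho$ to $\pi$, and $\limsup_kL(X_k)<3\varepsilon$.
By \eqref{equ aligned}, $B_k^*Y_k=EZ_k^*Y_k$ converges strongly to $EP=0$.
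Hence $X_k-Z_k(P+E)\to0$ strongly, and $d(X_k)\to f(Q-E^2)<\varepsilon$.
Since $\varepsilon$ was arbitrary, $\rho\prec_\Phi\pi$.
\end{proof}

\begin{theorem}\label{thm classification}
Let $\M$ be semifinite, $\Phi$ a regular gauge, and $\pi,\rho,\varphi$ representations of $\A$ in $\M$.
\begin{enumerate}
\item[(1)] $\pi$ absorbs $\varphi$ modulo $\Phi$ if and only if $\varphi^{(\infty)}\prec_w\pi$ and $\pi_\ac$ absorbs $\varphi_\ac$ modulo $\Phi$.
\item[(2)] $\pi\approx_\Phi\rho$ if and only if $\pi\prec_w\rho$, $\rho\prec_w\pi$, and $\pi_\ac\approx_\Phi\rho_\ac$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop splitting}, $\pi\oplus\varphi\prec_\Phi\pi$ holds if and only if $\pi\oplus\varphi\prec_w\pi$ and $\pi_\ac\oplus\varphi_\ac\prec_\Phi\pi_\ac$.
By Lemma \ref{lem weak} and Theorem \ref{thm Weyl} for the operator norm, the first of these conditions is equivalent to $\varphi^{(\infty)}\prec_w\pi$.
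Now (1) follows from Theorem \ref{thm Weyl}.
Statement (2) follows from Proposition \ref{prop splitting} and Corollary \ref{cor SB}.
\end{proof}

\begin{remark}
A singular $\varphi$ is thus absorbed modulo $\Phi$ by every $\pi$ with $\varphi^{(\infty)}\prec_w\pi$.
When $\A$ is free on selfadjoint generators $x_i$, this property characterizes singularity.
Indeed, take finite rank projections $P_k\uparrow I_\varphi$, define $\varphi_k$ by $\varphi_k(1)=P_k$ and $\varphi_k(x_i)=P_k\varphi(x_i)P_k$, and put $\pi=\bigoplus_k\varphi_k^{(\infty)}$.
Then $\varphi^{(\infty)}\prec_w\pi$.
Also $\pi_\ac=0$, because $\pi$ commutes with finite rank projections increasing to $I_\pi$.
So $\pi$ absorbs $\varphi$ modulo $\Phi$ only if $\varphi_\ac=0$.
\end{remark}

\section{Applications}\label{sec applications}

\subsection{Weak* Absorption}

We first check that our hypothesis covers the setting of \cite{HMS}.

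\begin{proposition}\label{prop sources}
Let $\M$ be a properly infinite factor with separable predual, $\fA$ a separable unital $C^*$-subalgebra, and $\varphi\colon\fA\to\M$ a unital *-homomorphism vanishing on $\fA\cap\K_\M$.

If $\varphi\in\widehat{\mathfrak{SF}}$, or if $\varphi(\fA)$ lies in an injective von Neumann subalgebra of $\M$, then $\varphi^{(\infty)}\prec_w\mathrm{id}_\fA$.
\end{proposition}

\begin{proof}
In the first case, $\mathrm{id}\oplus\varphi\prec_{\|\cdot\|}\mathrm{id}$ by \cite[Theorem 4.2]{HMS}, and Theorem \ref{thm Weyl} applies.
In the second case, $\varphi^{(\infty)}$ also takes values in an injective subalgebra, which is semidiscrete \cite[Section 9.3]{BO}.
So $\varphi^{(\infty)}$ is a pointwise weak* limit of compositions $\fA\to M_n(\mathbb C)\to\M$ of unital completely positive maps, the first of which vanishes on $\fA\cap\K_\M$.
By \cite[Lemma 2.7]{HMS}, which comes from \cite{CGNN}, every such composition is a pointwise norm limit of maps $A\mapsto V^*AV$ with $V\in\M$ an isometry.
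\end{proof}

\subsection{The Optimal Error}

For $n\geqslant1$, let $\gamma_n(j)$ be the dimension of the span of the words of length at most $j$ in $a_1,\ldots,a_n$.
The next proof adapts Voiculescu's use of filtrations \cite{Voi90}.

\begin{proposition}\label{prop growth}
Let $\M$ be semifinite, and $\omega\colon(0,\infty)\to(0,1]$ nonincreasing.
If $\sum_j\omega(C\gamma_n(j))=\infty$ for all $n\geqslant1$ and $C>0$, then every representation of $\A$ in $\M$ is $\Phi_\omega$-singular.
\end{proposition}

\begin{proof}
Fix a nonzero representation $\rho$, an integer $n$, a number $r>0$, and a nonzero finite rank projection $P_0\leqslant I_\rho$.
Let $P_j$ be the join of the projections $R(\rho(b)P_0)$, where $b$ is a word of length at most $j$ in $a_1,\ldots,a_n$.
Put $Q_0=P_0$ and $s_0=0$, and for $j\geqslant1$ put $Q_j=P_j-P_{j-1}$ and $s_j=\gamma_n(j)\tau(P_0)$.
Then $\tau(P_j)\leqslant s_j$ for $j\geqslant1$.

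Let $\kappa=\max_{i\leqslant n}\|\rho(a_i)\|$.
The numbers $b_j=r\omega(s_{j+1}/r)/(2\kappa)$ are nonincreasing and have infinite sum.
So we can choose $0\leqslant c_j\leqslant b_j$ with $c_0+\cdots+c_m=1$ for some $m$.
Then $E=\sum_{j\leqslant m}c_jP_j$ has finite rank, and $P_0\leqslant E\leqslant I_\rho$.

Let $A=\rho(a_i)$ with $i\leqslant n$.
Since $AP_j=P_{j+1}AP_j$, we have
\begin{equation*}
  [A,E]=\sum_{j\leqslant m}c_j\big(Q_{j+1}AQ_j-Q_jAQ_{j+1}\big).
\end{equation*}
The terms with $j<l$ are supported by $P_l$, and the sum of the remaining terms has norm at most $2\kappa b_l$.
Therefore
\begin{equation*}
  \mu_s([A,E])\leqslant r\omega(s_{l+1}/r)\leqslant r\omega(s/r)\quad\text{for }s_l\leqslant s<s_{l+1},
\end{equation*}
while $\mu_s([A,E])=0$ for $s\geqslant s_{m+1}$.
Hence $\Phi_\omega([A,E])\leqslant r$ and $L(E)\leqslant nr+2^{-n}$.
Both this bound and $f(I_\rho-P_0)$ can be made arbitrarily small, so $P^\rho_\sing=I_\rho$.
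\end{proof}

\begin{theorem}\label{thm optimal}
Let $\M$ be a countably decomposable properly infinite semifinite factor.
\begin{enumerate}
\item[(1)] Let $\omega\colon(0,\infty)\to(0,1]$ be nonincreasing with $\int_1^\infty\omega(s)\,ds/s=\infty$.
If $\varphi^{(\infty)}\prec_w\pi$, then $\pi$ absorbs $\varphi$ modulo $\Phi_\omega$.
If $\pi\prec_w\rho$ and $\rho\prec_w\pi$, then $\pi\approx_{\Phi_\omega}\rho$.
\item[(2)] There are a unital type $\mathrm I_\infty$ subfactor $\B$, an algebra $\fA=C^*(I,A_1,A_2)\subseteq\B$ with $\fA\cap\K_\M=\{0\}$, and a unital *-homomorphism $\varphi\colon\fA\to\B$ with $\varphi^{(\infty)}\prec_w\mathrm{id}_\fA$, such that no unitary $U$ puts both errors $U^*A_iU-A_i\oplus\varphi(A_i)$ in the Macaev ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\gamma_n(j)\leqslant(n+1)^j$, the divergence of the integral gives the hypothesis of Proposition \ref{prop growth}.
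All absolutely continuous parts thus vanish, and Theorem \ref{thm classification} applies.

(2) We use Voiculescu's obstruction for isometries with orthogonal ranges \cite{Voi90}.
Choose $\B$ so that its minimal projections have trace one, and identify it with the algebra of all operators on the full Fock space over $\mathbb C^2$.
Let $C_1,C_2$ be the creation operators, and $Q_m$ the projection onto the words of length $m$.
The operator $Y=\sum_{m\geqslant0}2^{-m}Q_m$ satisfies
\begin{equation*}
  \mu_s(Y)\leqslant\frac2{1+s},\qquad\sum_{i=1}^2\big(YC_i^*C_i-C_iYC_i^*\big)=2Q_0.
\end{equation*}
Consequently, for every finite rank $E\in\M$,
\begin{equation}\label{equ obstruction}
  |\tau(EQ_0)|=\frac12\Big|\sum_{i=1}^2\tau\big([C_i,E]YC_i^*\big)\Big|
  \leqslant\sum_{i=1}^2\int_0^\infty\mu_s([C_i,E])\frac{ds}{1+s}.
\end{equation}

For each $m$, compress $(C_1,C_2)$ to the range of $Q_0+\cdots+Q_m$.
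Let $(A_1,A_2)$ be the direct sum of infinitely many copies of each of these pairs, realized in $\B$.
Then $\fA\cap\K_\M=\{0\}$.
The compressions converge *-strongly to $(C_1,C_2)$, so $\varphi(A_i)=C_i$ defines a unital *-homomorphism with $\varphi^{(\infty)}\prec_w\mathrm{id}_\fA$.
There are finite rank projections $P_k\uparrow I$ commuting with $\fA$.

Suppose that some $U$ puts both errors in the Macaev ideal.
Its restriction to the second summand is an isometry $V\in\M$ such that $K_i=A_iV-VC_i$ and $K_i'=V^*A_i-C_iV^*$ lie in that ideal.
Put $E_k=V^*P_kV$.
Since $V^*K_i=K_i'V$, we have
\begin{equation*}
  [C_i,E_k]=V^*P_kK_i-K_i'P_kV=K_i'(I-P_k)V-V^*(I-P_k)K_i.
\end{equation*}
For $K$ of finite rank, $\mu_s((I-P_k)K)\leqslant s^{-1/2}\|(I-P_k)K\|_2\to0$.
By norm approximation, $\mu_s((I-P_k)K)\to0$ for every $K\in\K_\M$.
Thus $\mu_s([C_i,E_k])\to0$ for each $s>0$, and these functions are dominated by $\mu_{s/2}(K_i)+\mu_{s/2}(K_i')$.
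By dominated convergence and \eqref{equ obstruction}, $\tau(E_kQ_0)\to0$.
This is impossible, since $E_k\uparrow I$ and $\tau(Q_0)=1$.
\end{proof}

\begin{corollary}
In a countably decomposable properly infinite semifinite factor, let $\mathcal J$ be any two-sided ideal, not necessarily normed.
The errors on $\A$ can be placed in $\mathcal J$, for all $\A$ and all pairs with $\varphi^{(\infty)}\prec_w\pi$, if and only if $\mathcal J$ is not contained in the Macaev ideal.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm optimal}(2).
For sufficiency, take a contraction $T\in\mathcal J$ outside the Macaev ideal and apply Theorem \ref{thm optimal}(1) with $\omega(s)=\mu_s(T)$.
By the Calkin correspondence in semifinite factors (see \cite{GI}), $\mathcal J$ contains every $S$ satisfying $\mu_s(S)\leqslant r\mu_{s/r}(T)$ for some $r$ and all $s$.
\end{proof}

Slower growth of $\A$ gives smaller errors.
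The next result applies, for instance, to commuting selfadjoint $p$-tuples and to unitary representations of groups of polynomial growth.

\begin{corollary}
Let $\M$ be a properly infinite semifinite factor with separable predual, and let $\A$ be dense in a nuclear $C^*$-algebra $\fA$.
Assume that $\gamma_n(j)=O(j^p)$ for every $n$, where $p>1$.

If $\pi,\rho\colon\fA\to\M$ are unital *-homomorphisms and $R(\pi(a))$ is equivalent to $R(\rho(a))$ for every positive $a\in\fA$, then $\pi|_\A\approx_\Phi\rho|_\A$ for $\Phi=\max\{\|\cdot\|,\|\cdot\|_p\}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{CGNN}, each of $\pi,\rho$ is a pointwise weak* limit of unitary conjugates of the other.
The function $\omega(s)=(1+s)^{-1/p}/\log(e+s)$ lies in $L^p(0,\infty)$ and satisfies the hypothesis of Proposition \ref{prop growth}.
Theorem \ref{thm classification} gives $\pi|_\A\approx_{\Phi_\omega}\rho|_\A$, and the conclusion follows.
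\end{proof}

\begin{example}\label{ex ac}
On the absolutely continuous part, Weyl sequences cannot be replaced by exact intertwiners.
Let $\M$ be the algebra of all operators on the Fock space above, and $\Phi$ the trace norm.
For $r\geqslant0$, let $\rho_r$ be the representation of the free *-algebra on three generators given by $(C_1,C_2,rQ_0)$.
These representations are irreducible and pairwise inequivalent, and $(\rho_r)_\sing=0$ by \eqref{equ obstruction}.
The inclusions of the summands of $\pi=\bigoplus_{k\geqslant1}\rho_{1/k}$ form a Weyl sequence of isometries from $\rho_0$ to $\pi$.
So $\pi$ absorbs $\rho_0$ modulo the trace class, although no nonzero operator intertwines $\rho_0$ with $\pi$.
\end{example}

\section{Hereditary Subalgebras}\label{sec hereditary}

In this section $\M$ is again of arbitrary type.
We combine the Weyl sequences of Theorem \ref{thm Weyl} with Arveson's gluing construction \cite{Arv}.

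\begin{theorem}\label{thm hereditary}
Let $\fA$ be a separable unital $C^*$-algebra, $\pi,\varphi\colon\fA\to\M$ unital *-homomorphisms with $\varphi^{(\infty)}\prec_w\pi$, and $\mathcal D$ a weak*-dense hereditary $C^*$-subalgebra of $\M$.

Then there are unitary $1\times2$ matrices $U_k$ over $\M$ such that, for every $a\in\fA$, the operators $U_k^*\pi(a)U_k-\pi(a)\oplus\varphi(a)$ lie in $\mathcal D\otimes M_2(\mathbb C)$ and tend to zero in norm.
\end{theorem}

\begin{proof}
Take $\A$ dense in $\fA$, and put $\rho=\varphi^{(\infty)}=\sum_jS_j\varphi(\cdot)S_j^*$.
The shift $S=\sum_jS_{j+1}S_j^*$ commutes with $\rho$, and $SS^*+S_1S_1^*=I$.
Since $\rho^{(\infty)}$ is unitarily equivalent to $\rho$, Lemma \ref{lem weak} and Theorem \ref{thm Weyl} give isometries $V_k$ from $\rho$ to $\pi$ with $\|\delta_a(V_k)\|\to0$ for all $a$ and $V_k^*\to0$ strongly.

Let $\mathcal R$ be the closed right ideal generated by $\mathcal D$, so that $\mathcal R\cap\mathcal R^*=\mathcal D$.
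Choose positive contractions $H_k\in\mathcal D$ converging strongly to $I$.
Apply Lemma \ref{lem Egorov} to $\B=C^*(\rho(\fA),S)$ and to the following sequences in $k$:
\begin{equation*}
  V_k^*V_m,\qquad(I-H_k)\pi(a_i)V_m,\qquad(I-H_k)S_1^*\qquad(i,m\geqslant1).
\end{equation*}
The resulting algebra $\mathcal I$ satisfies $\pi(\fA)V_m\mathcal I\subseteq\mathcal R$ and $S_1^*\mathcal I\subseteq\mathcal R$.
Let $\mathcal L$ be the closed left ideal of $\M$ generated by $\mathcal I$.
Then $\mathcal L\B\subseteq\mathcal L$ and $S_1^*\mathcal L^*\subseteq\mathcal R$.

Fix $N\geqslant1$ and $0<\varepsilon<1/2$.
As in the proof of \cite[Theorem 2]{Arv}, there are positive $E_n\in\mathcal I$ such that the partial sums $F_n$ of $\sum_nE_n^2$ form an approximate unit of $\mathcal I$, and $\sum_n\|[\rho(a_i),E_n]\|$ is finite for all $i$ and less than $\varepsilon$ for $i\leqslant N$.
Choose $W_1,W_2,\ldots$ inductively from $\{V_{k_j}\}$ so that
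\begin{equation*}
  \|\delta_{a_i}(W_n)\|<\varepsilon2^{-n}\ \ (i\leqslant N+n),\qquad\|W_n^*W_lE_l\|<\varepsilon4^{-n}\ \ (l<n).
\end{equation*}
The norms of the cross terms $E_nW_n^*W_lE_l$, $n\ne l$, have sum less than $\varepsilon$.
Therefore the series $T=\sum_nW_nE_n$ converges strongly, and it converges in norm after right multiplication by any element of $\mathcal I$.
In particular, $\pi(\fA)T\mathcal L^*\subseteq\mathcal R$.
Moreover, $T^*T=I+K$ with $K\in\mathcal L\cap\mathcal L^*$ and $\|K\|<\varepsilon$.
The isometry $V=T(I+K)^{-1/2}$ thus satisfies
\begin{equation}\label{equ V}
  V-T\in\mathcal L,\qquad\|V-T\|<\varepsilon,\qquad\pi(\fA)V\mathcal L^*\subseteq\mathcal R.
\end{equation}

Let $a=a_i$ and $\Delta=\delta_a(V)$.
The series
\begin{equation*}
  \delta_a(T)=\sum_n\big(\delta_a(W_n)E_n+W_n[\rho(a),E_n]\big)
\end{equation*}
converges in norm and has its terms in $\mathcal L$.
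Together with \eqref{equ V}, this shows that $\Delta\in\mathcal L$, and that $\|\Delta\|\leqslant2\varepsilon(1+\|a\|)$ if $i\leqslant N$.
Hence $\Delta$ is the norm limit of $\Delta F_n=\pi(a)VF_n-V\rho(a)F_n$, so $\Delta\in\mathcal R$ by \eqref{equ V}.

The row $U=\begin{pmatrix}I+V(S-I)V^*&VS_1\end{pmatrix}$ is unitary, and
\begin{equation*}
  \pi(a)U-U(\pi(a)\oplus\varphi(a))
  =\begin{pmatrix}\Delta(S-I)V^*-V(S-I)\Delta^*&\ \Delta S_1\end{pmatrix}.
\end{equation*}
The adjoints of the three terms on the right lie in $V\mathcal L^*$, $\Delta\M$ and $S_1^*\mathcal L^*$, all of which are contained in $\mathcal R$.
So the selfadjoint matrix $U^*\pi(a)U-\pi(a)\oplus\varphi(a)$ has entries in $\mathcal R^*$, and hence in $\mathcal R\cap\mathcal R^*=\mathcal D$.
Its norm is at most $5\|\Delta\|$.
Letting $N\to\infty$ and $\varepsilon\to0$ gives the required sequence, first on $\A$ and then on $\fA$ by density.
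\end{proof}

\begin{remark}
Let $\M\cong\mathcal N\,\overline\otimes\,\B(\ell^2)$ be a type $\mathrm{III}$ factor with separable predual, and $\mathcal D=\mathcal N\otimes\K(\ell^2)$.
In \cite[Theorem 6.6]{HMS}, errors in $\mathcal D\otimes M_2(\mathbb C)$ are obtained when $\fA$ consists of multipliers of $\mathcal D$ and $\varphi$ maps into $\B(\ell^2)$ and vanishes on $\fA\cap\mathcal D$.
By Proposition \ref{prop sources} and Theorem \ref{thm hereditary}, the errors can be so placed for every separable unital $\fA\subseteq\M$ and every unital $\varphi$ with range in an injective subalgebra.
In this generality we do not assert that the unitaries are multipliers of $\mathcal D$.
\end{remark}

\end{document}
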